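# Leading constants for online coloring of chordal graphs, degenerate graphs and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Schraink proved that online coloring of $n$-vertex chordal graphs of chromatic number $d$ requires $\Omega(d\log n)$ colors, even with randomization. For large $d$ their proofs give about $0.035\,d\log_2 n$ colors for randomized algorithms and $0.25\,d\log_2 n$ for deterministic ones. First-Fit uses at most about $0.694\,d\log_2 n$. We raise the two lower-bound constants to $0.3$ and $0.566$. The randomized bound also holds with a reordering buffer, and it determines the optimal order of magnitude for every buffer size and lookahead. For $d=3$ we determine the deterministic constant to within $0.6\%$, and for degenerate graphs we determine it exactly. Finally, we show that randomization improves the leading constant on trees.

## 1. Introduction

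Vertices arrive one at a time, together with their edges to earlier vertices, and must be colored properly and irrevocably. With *lookahead* $l$, the algorithm sees at step $t$ the graph induced by the first $t+l$ vertices. With a *buffer* of size $b$, up to $b$ arrived vertices may remain uncolored at the end of each step, and all must be colored in the end. Randomized algorithms face an oblivious adversary. Throughout, $\log=\log_2$.

Let $\mathrm{Det}(n,d,b,l)$ and $\mathrm{Rand}(n,d,b,l)$ be the optimal worst-case (expected) numbers of colors on $n$-vertex chordal graphs of chromatic number $d$. The algorithm knows all four parameters. We omit $b$ and $l$ when both are zero.

### Previous results

On trees, the deterministic optimum is $\log n+O(1)$ and is attained by First-Fit [2, 4]. Irani [5] showed that it is $\Theta(D\log n)$ on $D$-degenerate graphs. Chang and Hsu [3] sharpened the First-Fit upper bound for these graphs to $\log_{1+1/D}n+2$. This applies to chordal graphs with $D=d-1$.

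The best lower bounds I know for chordal graphs are those of Albers and Schraink [1]. Their proofs, in which constants were not optimized, give
$$\mathrm{Det}(n,d)\ge \frac12\Big\lfloor \frac d2\Big\rfloor\log\frac nd-O(d),\qquad \mathrm{Rand}(n,d)\ge \frac1{4\log 12}\Big\lfloor \frac d2\Big\rfloor\log\frac nd-O(d),$$
where $1/(4\log 12)<0.07$. They also treat lookahead for randomized algorithms. Their bound for buffers of size $n^{1-\epsilon}$ covers only deterministic algorithms.

Later work concerns other classes or other models, such as random arrival order [8]. For bipartite graphs, Kawarabayashi, Yoneda and Yoneda [6] place the randomized optimum between $\frac{91}{96}\log n-O(1)$ and $1.034\log n+O(1)$.

### New results

**Theorem 1.** There is an absolute constant $A$ with the following property. Let $n\ge d\ge2$, let $b,l\ge0$, and put $N=n/(b+d)$. Then
$$\mathrm{Rand}(n,d,b,l)\ \ge\ \Big\lfloor \frac d2\Big\rfloor\Big(\min\Big\{0.6\log N,\ \frac{0.4\,n}{l+1}\Big\}-A\Big),$$
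$$\mathrm{Det}(n,d,b,l)\ \le\ \min\Big\{\log_{d/(d-1)}(1+N),\ \frac{dn}{l+1}\Big\}+3d .$$
Hence both quantities are $\Theta\big(d+d\min\{\log(1+N),\,n/(l+1)\}\big)$, uniformly in all parameters.

The new part is the lower bound. It multiplies the randomized constant of [1] by more than $8$, exceeds even the deterministic constant of [1], and allows randomization together with a buffer.

**Theorem 2.** For every fixed $d\ge2$,
$$\mathrm{Det}(n,d)\ge\big(\max\{\lfloor d/2\rfloor,\ 1.7\lfloor d/3\rfloor\}-o(1)\big)\log n .$$

**Theorem 3.** For all $n,D\ge1$, every deterministic online algorithm uses at least $\log_{1+1/D}(1+n/D)$ colors on some $n$-vertex $D$-degenerate graph. On such graphs First-Fit never exceeds this bound by more than $3D+3$.

**Theorem 4.** There is a randomized online algorithm that colors every $n$-vertex forest with at most $0.814\log n+O(1)$ colors in expectation.

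Thus First-Fit is not asymptotically optimal on trees once randomization is allowed. By [6], trees are also strictly easier than bipartite graphs for randomized algorithms.

The table lists coefficients of $\log n$.

| Class and algorithms | Previous lower bound | New lower bound | Upper bound |
|---|---|---|---|
| chordal, large $d$, randomized | $\approx0.035d$ | $\approx0.3d$ | $0.694d$ |
| chordal, large fixed $d$, deterministic | $\approx0.25d$ | $0.566d$ | $0.694d$ |
| chordal, $d=3$, deterministic | $1$ | $1.70$ | $1.71$ |
| $D$-degenerate, deterministic | $\Omega(D)$ | $1/\log(1+1/D)$ | $1/\log(1+1/D)$ |
| trees, randomized | $\approx0.07$ | $0.6$ | $0.814$ (previously $1$) |

**Conventions.** We number colors in order of first use when proving lower bounds. A graph is chordal if and only if it has a *perfect elimination order*, that is, an order in which the later neighbors of each vertex form a clique. Chordal graphs have chromatic number equal to their clique number $\omega$.

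It suffices to construct hard graphs with $\omega\le d$ and at most $n-d-1$ vertices. We then append a disjoint $K_d$ and isolated vertices. If a connected graph is wanted, a last vertex is joined to one vertex of each component.

## 2. An inequality

The proof of Theorem 1 bounds the total use an algorithm can make of a single color. The bound comes from the following lemma.

**Lemma 5.** Suppose $p_1,\dots,p_L\in[0,1]$ satisfy $p_k\le\prod_{j<k}(1-p_j)^{k-j}$ for all $k$. Then $\sum_kp_k\le 6/5$.

*Proof.* We use twice that, for $\alpha,\beta,\mu\ge0$ and $\gamma,u>0$,
$$\frac{\alpha u}{\beta+\gamma u}\le\mu u+\frac{(\sqrt\alpha-\sqrt{\mu\beta})^2}{\gamma}.\tag{1}$$
With $s=\beta+\gamma u$, this is equivalent to $\alpha\beta/s+\mu s\ge2\sqrt{\alpha\beta\mu}$.

Extend the sequence by zeros and let $\Sigma$ be its sum. Put $q_j=\prod_{i\le j}(1-p_i)$, with $q_0=q_{-1}=1$. The hypothesis says $p_k\le q_1\cdots q_{k-1}$. If all $q_j>1/2$, then $\Sigma\le\ln2$. Otherwise let $k$ be the first index with $q_k\le1/2$, and set
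$$q=q_k,\qquad x=q_{k-1},\qquad y=q_{k-2},\qquad u=xy .$$
Then $1/2<x\le y\le1$. Since $1-q/x=p_k\le u$, we have $q\ge x(1-u)$.

*The first $k$ terms.* We have $\sum_{j\le k-2}p_j\le-\ln y$. Hence
$$\sum_{j\le k}p_j\le h(q),\qquad\text{where } h(r)=2-\ln y-\frac xy-\frac rx .$$
We claim that
$$h(r)+u/2\le2-\sqrt{2r}\qquad\text{for } r\ge1/3.\tag{2}$$
Put $z=-\ln y\ge0$. By AM–GM, the left side is at most $2+z-\sqrt{2r(2e^z-e^{-z})}$. Moreover,
$$2e^z-e^{-z}\ge1+3z+\frac{z^2}2+\frac{z^3}2=\Big(1+\sqrt{\tfrac32}\,z\Big)^2+z\Big(\frac{(z-1)^2}2+\frac52-\sqrt6\Big).$$
The last summand is nonnegative. So the square root is at least $\sqrt{2r}+\sqrt{3r}\,z\ge\sqrt{2r}+z$, which proves (2).

*The remaining terms.* Put $v=uq\le1/2$ and $p=p_{k+1}\le v$. For $i\ge1$ we have $p_{k+1+i}\le v\,(q(1-p))^i$. The remaining terms therefore sum to at most
$$p+v\,\frac{q(1-p)}{1-q(1-p)}.$$
The derivative in $p$ is $1-vq/(1-q(1-p))^2\ge0$. Substituting $p=v$ gives
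$$\Sigma\le h(q)+\frac{uq}{1-q+uq^2}.\tag{3}$$

*Case 1: $1/3\le q\le1/2$.* Here
$$\Big(\sqrt q-\sqrt{\tfrac{1-q}2}\Big)^2=\frac{(3q-1)^2/4}{\frac{1+q}2+\sqrt{2q(1-q)}}\le\frac3{16}(3q-1)^2\le\frac38(3q-1)q^2,$$
because the denominator is at least $4/3$ and $3q-1\le2q^2$. Apply (1) with $\mu=1/2$ to (3), and then apply (2). This gives
$$\Sigma\le2-\sqrt{2q}+\tfrac38(3q-1).$$
The right side is convex in $q$. Its endpoint values $2-\sqrt{2/3}$ and $19/16$ are both below $6/5$.

*Case 2: $q<1/3$.* By (3), $\Sigma\le F(q)$, where $F(r)=h(r)+ur/(1-r)$ is convex. It suffices to bound $F$ at $1/3$ and at $r_0=x(1-u)$. By (2), $F(1/3)\le2-\sqrt{2/3}$. At the other endpoint,
$$F(r_0)=1-\ln y-\frac xy+\frac u{1-x+xu}.$$
Using $-\ln y\le\frac12(1/y-y)$, then $1/y-y\ge2(1-y)$ and $x>1/2$, we get
$$-\ln y-\frac xy\le-xy-\Big(x-\frac12\Big)\Big(\frac1y-y\Big)\le1-2x-\frac{1-x}x\,u .$$
Apply (1) with $\mu=(1-x)/x$ and put $w=x^{-1/2}\in[1,\sqrt2]$. We obtain
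$$F(r_0)\le2-\frac2{w^2}+(1+w-w^2)^2 .$$
Write $w=5/4+\varepsilon$, so that $-1/4\le\varepsilon\le1/6$. The second derivative of $2/w^2$ is at least $3$ on $[1,\sqrt2]$, so
$$\frac2{w^2}\ge\frac{32}{25}-\frac{256}{125}\varepsilon+\frac32\varepsilon^2 .$$
Also
$$(1+w-w^2)^2=\frac{121}{256}-\frac{33}{16}\varepsilon+\varepsilon^2\Big(\frac78+3\varepsilon+\varepsilon^2\Big),$$
and the last bracket is below $3/2$. Thus $F(r_0)\le1.1927-0.0145\,\varepsilon<6/5$. ∎

## 3. The randomized lower bound

As in [1], the hard graph is a forest whose nodes are replaced by cliques. We present it level by level and choose parents at random. When the algorithm colors a node, it therefore has no information about the node's future siblings.

Let $\lambda=(3+\sqrt5)/2$, so that $\sum_{i\ge1}i\lambda^{-i}=1$.

**Proposition 6.** Let $m,L\ge1$ and $b,l\ge0$ be integers. There is a distribution on ordered chordal graphs with $\omega\le2m$ and at most $(b+m)L^8\lambda^L+Ll$ vertices with the following property. Every deterministic algorithm with buffer $b$ and lookahead $l$ uses at least $\frac56m(L-2)$ colors with probability at least $1-1/L$.

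*Proof.* **Construction.** Put $M=L^8\lceil(b+1)/m\rceil$. For $1\le j\le L$, level $j$ consists of $M_j$ *nodes*, where
$$M_L=M,\qquad M_j=\sum_{k=j+1}^L(k-j)M_k\quad(j<L).$$
By downward induction, $M\le M_j\le M\lambda^{L-j}$. So there are at most $M\lambda^L$ nodes.

Give each level-$k$ node $k-j$ *slots of type $j$*, for every $j<k$. For $j<L$ there are exactly $M_j$ slots of type $j$. Let $\pi_j$ be a uniformly random bijection from these slots to the level-$j$ nodes, chosen independently for different $j$. The nodes placed in the slots of a node are its children. This defines a rooted forest.

Replace each node by an $m$-clique, and join it completely to the clique of its parent. Present levels $1,\dots,L$ in turn, each in a fixed order, with $l$ isolated vertices between consecutive levels. The later neighbors of a vertex lie in its own clique and its parent's clique. Hence the graph is chordal with $\omega\le2m$. The size bound follows from $mM\le(b+m)L^8$.

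**Color frequencies.** Let $\tau_j$ be the end of the step in which the last vertex of level $j$ arrives. Everything the algorithm has seen by time $\tau_j$, including its lookahead, is determined by $\pi_1,\dots,\pi_{j-1}$.

Say that a level-$j$ node *holds* color $c$ if one of its vertices has color $c$ at time $\tau_j$. Let $p_j(c)$ be the fraction of level-$j$ nodes that hold $c$. At most $b$ vertices are uncolored at time $\tau_j$, and colors within a node are distinct. Hence
$$\sum_c\sum_{j=1}^Lp_j(c)\ge L(m-b/M)\ge m(L-1).\tag{4}$$

**One color.** Fix a color $c$ and a level $k$, and write $p_j=p_j(c)$. For $0\le j<k$, let $X_j$ be the fraction of level-$k$ nodes that have no child of level at most $j$ holding $c$. Then $X_0=1$. Since the coloring is proper, $p_k\le X_{k-1}$.

Let $1\le j<k$ and condition on $\pi_1,\dots,\pi_{j-1}$. This fixes the nodes counted by $X_{j-1}$ and the level-$j$ nodes that hold $c$, while $\pi_j$ remains uniform. Let $\theta$ be the conditional probability that $k-j$ given slots of type $j$ all receive nodes not holding $c$.

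The slots are filled by sampling without replacement. So $\theta\le(1-p_j)^{k-j}$, and the probability that this happens for two disjoint sets of $k-j$ slots is at most $\theta^2$. Thus $X_j$ has conditional mean $\theta X_{j-1}$ and conditional variance at most $1/M_k\le L^{-8}$. With $\xi_{jk}=|X_j-\theta X_{j-1}|$, we get
$$X_j\le(1-p_j)^{k-j}X_{j-1}+\xi_{jk},\qquad\mathbb E\,\xi_{jk}\le L^{-4}.$$
Iterating gives
$$p_k\le\prod_{j<k}(1-p_j)^{k-j}+e_k,\qquad e_k=\sum_{j<k}\xi_{jk}.$$
Put $\tilde p_k=\max\{p_k-e_k,0\}$. Since $\tilde p_j\le p_j$ for all $j$, the sequence $(\tilde p_k)$ satisfies the hypothesis of Lemma 5. Writing $Z_c=\sum_ke_k$, we conclude that
$$\sum_kp_k(c)\le\frac65+Z_c,\qquad\mathbb E Z_c\le L^{-2}.\tag{5}$$

**All colors.** By Markov's inequality, $\sum_{c\le mL}Z_c\le m$ with probability at least $1-1/L$. Suppose this happens, and let $K$ be the number of colors used. Either $K>mL$, or (4) and (5) give $m(L-1)\le\frac65K+m$. In both cases $K\ge\frac56m(L-2)$. ∎

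**Proof of the lower bound in Theorem 1.** Take $m=\lfloor d/2\rfloor$ and
$$L=\Big\lfloor\min\Big\{0.72\log N,\ \frac n{2(l+1)}\Big\}\Big\rfloor .$$
By choosing $A$ large, we may assume that $L\ge3$ and that $N$ exceeds any given absolute constant. Since $0.72\log\lambda<0.9998$, we then have $L^8\lambda^L+2\le N/2$. So the graphs of Proposition 6 have at most $n-2d$ vertices and can be padded.

Every deterministic algorithm uses in expectation at least
$$\tfrac56m(L-2)(1-1/L)\ge\tfrac56m(L-3)$$
colors. A randomized algorithm is a distribution over deterministic ones, so by averaging it uses at least this many colors in expectation on some fixed input. Since $\frac56\cdot0.72=0.6$ and $\frac5{12}>0.4$, the bound follows. ∎

The isomorphism type of the forest does not depend on the $\pi_j$. The bound therefore holds even if the algorithm knows the graph in advance up to isomorphism.

## 4. Upper bounds and degenerate graphs

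**Proof of the upper bound in Theorem 1.** For the first term we use the standard edge count for First-Fit (cf. [3, 5]). It applies to every $D$-degenerate graph, where $D=d-1$. Put $\kappa=1+1/D$.

Let $n_c$ be the number of vertices whose First-Fit color is at least $c$, and let $S_c=\sum_{i>c}n_i$. A vertex of color $i>c$ has neighbors of colors $c,\dots,i-1$. So the vertices of color at least $c$ span at least $S_c$ edges, and $S_c\le Dn_c$. It follows that $S_{c-1}=S_c+n_c\ge\kappa S_c$. Therefore, for $t\ge0$,
$$Dn_{t+D+1}\le S_{t+1}\le\kappa^{-t}S_1\le\kappa^{-t}Dn .$$

Take $t=\lceil\log_\kappa(1+N)\rceil$. At most $b+d$ vertices have color above $t+D$. First-Fit skips no color, so at most $b$ vertices have color above $t+D+d$. Simulate First-Fit, keep these last vertices in the buffer, and color them at the end with $d$ new colors. The total is at most $t+D+2d\le\log_\kappa(1+N)+3d$.

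For the second term, split the input into consecutive batches of $l+1$ vertices. Each batch is visible when its first vertex arrives, so it can be colored with $d$ new colors.

The $\Theta$-statement follows from the two bounds and the trivial lower bound $d$. ∎

**Proof of Theorem 3.** The upper bound is the case $b=0$ of the argument above.

For the lower bound, the adversary acts as follows before each arrival. Let $r$ be the number of vertices still to come. If a color that is not yet frozen has been used at least $r/D$ times, the adversary *freezes* it. This means that each future vertex is assigned one neighbor of that color, with at most $D$ future vertices assigned to any one neighbor. These are the only edges. A frozen color can never be used again. Each vertex has at most $D$ later neighbors, so the graph is $D$-degenerate.

Suppose $K$ colors are used. List them in reverse order of last use. Let $a_i$ be the size of the $i$th color class, and put $s_i=a_1+\dots+a_i$ and $s_0=0$.

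Just before the last vertex of the $i$th class arrives, we have $r\le s_{i-1}+1$ and its color is not frozen. Hence $D(a_i-1)\le s_{i-1}$, which gives $s_i+D\le\kappa(s_{i-1}+D)$. Therefore $n+D\le D\kappa^K$. ∎

## 5. Deterministic algorithms on chordal graphs

We show that a certain kind of lower bound for First-Fit transfers to every deterministic algorithm, with the same leading constant.

A *scheme* is a sequence $C_1,C_2,\dots$ of connected vertex-labelled graphs with the following properties.

- $C_k$ has a *root* of label $k$.
- Every component of $C_k$ minus its root is a labelled copy of some $C_j$ with $j<k$.
- The root of $C_k$ has a neighbor of each label $1,\dots,k-1$.

**Lemma 7.** Let $d\ge2$ and $\rho>1$. Suppose there is a scheme of chordal graphs with $\omega(C_k)\le d$ and $|C_k|=O(\rho^k)$. Then $\mathrm{Det}(n,d)\ge(1-o(1))\log_\rho n$.

*Proof.* Fix $T\ge1$. Let $H$ be the disjoint union of $C_1,\dots,C_T$, and put $R=|H|+1$. Let $H_k$ be the subgraph of $H$ induced by the labels at most $k$. Every component of $H_k$ is a copy of some $C_j$ with $j\le k$. So $H_k$ arises from $H_{k-1}$ by adding some number $h_k\ge1$ of vertices, each of which completes a separate copy of $C_k$.

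Let $s\ge1$. We will force $K=sT$ colors. The adversary stops as soon as $K$ colors have appeared, so all colors lie in $\{1,\dots,K\}$.

A *kit of rank $r$* is a union of components of the current graph with $r$ marked vertices, which have distinct colors and lie in distinct components. These $r$ colors form its *palette*. Different kits are vertex-disjoint. Empty kits of rank $0$ are available at no cost.

**Claim.** From $P$ kits of rank $r$, the adversary can produce at least $P/R-(K+1)^{3T}$ kits of rank $r+T$ by adding at most $P$ vertices. Chordality and $\omega\le d$ are preserved.

The proof refines the choice in [1] between uniting two forests and extending one of them. While two of the given kits together have at least $r+T$ colors in their palettes, unite them and unmark surplus vertices. Each such step uses $2\le R$ kits and yields one kit of rank $r+T$.

Afterwards, each remaining palette arises from any other by deleting fewer than $T$ colors and adding fewer than $T$. So at most $(K+1)^{2T}$ different palettes remain.

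Consider one such palette $S$, shared by $P_S$ kits. Start with $\lfloor P_S/R\rfloor$ copies of the empty graph $H_0$. In round $k=1,\dots,T$, extend each current copy of $H_{k-1}$ to a copy of $H_k$. Also join each new vertex to all marked vertices of a fresh kit with palette $S$. Its color then lies outside $S$.

We maintain the invariant that, within each current copy, vertices of equal label have equal color. Call the sequence of these colors the *signature* of the copy.

To restore the invariant after round $k$, consider all copies that had a given signature before the round, and say there are $a$ of them. They contain $ah_k$ copies of $C_k$, which are colored identically except at their roots. Sort these by root color into groups of $h_k$ with a common root color. There are at least $a-K$ full groups. Give each group to one of the $a$ copies, in place of its own copies of $C_k$, and abandon what is left. This changes only the adversary's bookkeeping and leaves the graph as it is.

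Before round $k$ there are at most $K^{k-1}$ signatures, so the round loses at most $K^k$ copies. We end with at least
$$P_S/R-1-\sum_{k=1}^TK^k\ \ge\ P_S/R-(K+1)^T$$
copies of $H$.

In each copy, the roots of $C_1,\dots,C_T$ lie in distinct components of the whole graph. They have distinct colors, by the invariant and because the root of $C_k$ is adjacent to every smaller label. Together with one more fresh kit of palette $S$, they give a kit of rank $r+T$. In total we use at most $\lfloor P_S/R\rfloor(|H|+1)\le P_S$ kits. Summing over $S$ gives the count in the claim.

Every new vertex uses up one kit, so at most $P$ vertices are added. Every new component is a copy of some $C_k$ with old components attached, each by a single edge. So chordality and $\omega\le d$ are preserved. This proves the claim.

Put $E=(K+1)^{3T}$ and start with $P_0=(2E+1)R^s$ empty kits. After $s$ applications of the claim, at least $P_0/R^s-2E=1$ kit of rank $sT$ remains. The number of kits never increases, so at most $sP_0=R^ss^{O(T)}$ vertices are presented as $s\to\infty$. Hence
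$$\liminf_{n\to\infty}\frac{\mathrm{Det}(n,d)}{\log n}\ge\frac T{\log R}.$$
Since $R=O(\rho^T)$, letting $T\to\infty$ proves the lemma. ∎

**Lemma 8.** There is a scheme of chordal graphs with $\omega\le3$ and $|C_k|=O(0.6652^{-k})$.

*Proof.* Consider words over the alphabet $J=\{1,3,8\}\cup\{18,20,22,\dots\}$. The *weight* $\|w\|$ of a word is the sum of its letters. Let $W$ consist of the words $(j)$ and $(j,1)$ for all even $j\ge18$, together with the following words in the letters $1,3,8$, which have weights $1,\dots,17$ respectively:
$$1,\ 11,\ 3,\ 31,\ 113,\ 33,\ 313,\ 8,\ 81,\ 118,\ 83,\ 318,\ 1138,\ 338,\ 3138,\ 88,\ 818 .$$
Call a word *long* if it has at least two letters. By inspection:

1. $W$ contains every one-letter word, and a word of every positive weight.
2. Deleting the last letter of a long word of $W$ gives a word of $W$.
3. No long word of $W$ is a proper suffix of another. Indeed, the only long proper suffixes that occur are $13$, $18$, $38$ and $138$.

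The vertices of $C_k$ are the words $v$ of weight less than $k$, and $v$ has label $k-\|v\|$. The root is the empty word. Two vertices $u$ and $uw$ are adjacent whenever $w\in W$.

By property 1, $C_k$ is connected and its root is adjacent to every smaller label. After the root is deleted, the words with first letter $j$ form a component that is a copy of $C_{k-j}$. So this is a scheme.

A nonempty word $v$ is adjacent to the word $v'$ obtained by deleting its last letter. By property 3, it has at most one other neighbor $u$ of higher label. By property 2, $u$ is adjacent to $v'$. Thus ordering by increasing label is a perfect elimination order, and $\omega\le3$.

Finally, let $x=0.6652$. Then
$$f=\sum_{j\in J}x^j=x+x^3+x^8+\frac{x^{18}}{1-x^2}<0.6652+0.2944+0.0384+0.0012<1 .$$
Summing over all words gives $|C_k|\,x^k\le\sum_vx^{\|v\|}=1/(1-f)$. ∎

**Proof of Theorem 2.** Any scheme can be blown up by a factor $m$. For $1\le i\le m$, form $C'_{(k-1)m+i}$ from $C_k$ as follows.

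- Replace each non-root vertex of label $j$ by a clique with labels $(j-1)m+1,\dots,jm$.
- Replace the root by a clique with labels $(k-1)m+1,\dots,(k-1)m+i$.
- Replace each edge by a complete bipartite graph.

The vertex of top label is adjacent to all smaller labels. Deleting it leaves $C'_{(k-1)m+i-1}$ if $i>1$, and copies of graphs $C'_{jm}$ with $j<k$ if $i=1$. So the result is again a scheme. The operation preserves chordality, multiplies the bound on $\omega$ by $m$, and replaces $\rho$ by $\rho^{1/m}$.

Binomial trees, in which the root of $C_k$ is joined to the roots of copies of $C_1,\dots,C_{k-1}$, form a scheme with $\omega\le2$ and $\rho=2$. Blow it up by $\lfloor d/2\rfloor$. For $d\ge3$, also blow up the scheme of Lemma 8 by $\lfloor d/3\rfloor$. Since $1/\log(1/0.6652)>1.7$, Lemma 7 gives both bounds. ∎

## 6. Randomization helps on trees

The algorithm uses colors in pairs, as do the bipartite algorithm of Lovász, Saks and Trotter [7] and its randomized version in [6]. The colors are $(j,+)$ and $(j,-)$ for $j=0,1,\dots$, and we call $j$ the *level*.

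> When $v$ arrives, let $\ell(v)$ be the least level at which some color is absent from its neighbors. Give $v$ a uniformly random absent color of that level.

Put $\Lambda=11/2$. Let $g(0)=0$ and $g(t)=1-2^{1-t}$ for $t\ge1$. This is the probability that $t$ independent fair signs include both signs. Let $V(P)=3\max\{P-7/8,\,0\}$.

**Lemma 9.** For all $P\in[0,1]$ and all integers $t\ge0$,
$$(\Lambda-1)Pg(t)-t+\Lambda V(Pg(t))\le V(P).$$

*Proof.* If $P\le7/8$, both $V$-terms vanish, and $(\Lambda-1)Pg(t)\le4g(t)\le t$.

On $[7/8,1]$ the left side is convex in $P$ and the right side is affine. So it remains to check $P=1$, where $V(1)=3/8$. For $t=0,\dots,6$ the left side equals
$$0,\quad-1,\quad\tfrac14,\quad\tfrac38,\quad-\tfrac1{16},\quad\tfrac14,\quad-\tfrac3{32}.$$
For $t\ge7$ it is at most $\frac92-7+\frac{33}{16}<0$. ∎

**Proof of Theorem 4.** Fix a forest with $n\ge2$ vertices and an arrival order. When $v$ arrives, its earlier neighbors $u_1,\dots,u_r$ lie in distinct components $Q_1,\dots,Q_r$ of the graph presented so far.

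The colorings of these components depend on disjoint sets of random choices, so they are independent. The distribution of each is invariant under flipping all its signs. Hence, conditionally on the levels $\ell(u_i)$, the signs of the $u_i$ are independent and fair.

Condition on these levels, and let $t_j$ be the number of $u_i$ at level $j$. The conditional probability that $\ell(v)>j$ is $P_j=\prod_{i\le j}g(t_i)$. Put $P_{-1}=1$. Apply Lemma 9 with $P=P_{j-1}$ and $t=t_j$, multiply by $\Lambda^j$, and sum over $j\ge0$. Only finitely many terms are nonzero, and the $V$-terms telescope. We get
$$\mathbb E\big[\Lambda^{\ell(v)}\mid\ell(u_1),\dots,\ell(u_r)\big]=1+(\Lambda-1)\sum_j\Lambda^jP_j\le\frac{11}8+\sum_i\Lambda^{\ell(u_i)} .$$
By induction on the arrival order, $\mathbb E\,\Lambda^{\ell(v)}$ is at most $11/8$ times the size of the component of $v$ just after its arrival.

Now index the components so that $Q_1$ is largest. If $\ell(v)>k$, then at least two of the $u_i$ have level $k$, and one of them has $i\ge2$. By Markov's inequality,
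$$\Pr[\ell(v)>k]\le\frac{11}8\Lambda^{-k}\sum_{i\ge2}|Q_i| .$$
Whenever a vertex lies in some $Q_i$ with $i\ge2$, the size of its component at least doubles. This happens at most $\log n$ times to each vertex. Summing over $v$ gives
$$\Pr\big[\max_v\ell(v)>k\big]\le\frac{11}8\Lambda^{-k}\,n\log n .$$
So the expected maximum level is at most $\log_\Lambda(n\log n)+O(1)$. Each level has two colors, and $2/\log\Lambda<0.8133$. The theorem follows. ∎

## 7. What remains open

The order of magnitude is now known for all $n,d,b,l$, but the exact leading constants for chordal graphs are not. For large $d$, the ratio between the upper and lower bounds falls from about $20$ to about $2.31$ for randomized algorithms, and from about $2.77$ to about $1.22$ for deterministic ones. The randomized constant for trees lies in $[0.6,\,0.814]$. The lower-order terms here, in particular the constant $A$, are large and have not been optimized.
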